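\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Spatial Graphs With Finite $N$-Quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which labeled spatial graphs have a finite $N$-quandle, allowing all valences, all labels, and any closed orientable ambient 3-manifold. This settles a conjecture of Backer Peral and Mellor: for labels greater than one, it is true for 3-edge-connected graphs and false for 2-edge-connected graphs. We also prove a sharp quantitative form of the theorem of Hoste and Shanahan on links with finite $n$-quandles.
\end{abstract}

\section{Introduction}

Quandles became a standard tool of knot theory in 1982, when Joyce \cite{J} and Matveev \cite{Ma} showed that the fundamental quandle essentially determines a knot. This quandle is almost always infinite, but Joyce also defined quotients $Q_n(L)$ which can be finite, and Winker \cite{W} related them to the $n$-fold cyclic branched cover $\widetilde{M_n}(L)$ of the link $L$. Confirming a conjecture of Przytycki, Hoste and Shanahan \cite{HS} proved that $Q_n(L)$ is finite exactly when $\pi_1(\widetilde{M_n}(L))$ is. They then read off all such links from Dunbar's tables of spherical orbifolds \cite{DU}.

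Their theorem has since been extended. Mellor and Smith \cite{MS} introduced $N$-quandles, in which each component has its own exponent. Backer Peral and Mellor \cite{BM} carried the definition over to Niebrzydowski's quandle of a spatial graph \cite{Ni} and conjectured a classification of the finite ones. The strongest result we know of is due to Mellor \cite{Me}. He reduced the question to the finiteness of a group, and answered it for links and for graphs that are assumed in advance to be singular loci of orbifolds. In this paper we answer it for all graphs. We also show that the two finite numbers in the theorem of Hoste and Shanahan differ by a factor of at most ten, except for the Hopf link.

Recall that a {\it quandle} is a set with operations $\rhd$ and $\rhd^{-1}$ obeying the identities
\begin{itemize}
\item[\bf Q1.] $x\rhd x=x$,
\item[\bf Q2.] $(x\rhd y)\rhd^{-1}y=x=(x\rhd^{-1}y)\rhd y$,
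\item[\bf Q3.] $(x\rhd y)\rhd z=(x\rhd z)\rhd(y\rhd z)$.
\end{itemize}
Thus the {\it point symmetry} $S_x(y)=y\rhd x$ is an automorphism. We write $y\rhd^k x$ for $S_x^k(y)$ and associate products to the left.

A {\it spatial graph} $\Gamma$ is a nonempty finite graph with oriented edges, tamely embedded in $\mathbb S^3$. We allow loops, multiple edges, vertices of any positive valence, and {\it circles}, that is, components without vertices. A circle counts as an edge, so links are included. A {\it labeling} $N=(n_e)$ assigns a positive integer to each edge. Its {\it support} $\Gamma_N$ is the union of the closed edges with $n_e>1$.

The {\it $N$-quandle} $Q_N(\Gamma)$ is generated by the arcs of a diagram of $\Gamma$. It has the usual relation $x_i=x_k\rhd x_j$ at each crossing, together with the relations
$$y\rhd^{\epsilon_1}x_1\cdots\rhd^{\epsilon_s}x_s=y\qquad\text{and}\qquad y\rhd^{n_e}x=y\qquad\text{for all }y.$$
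In the first, $x_1,\dots,x_s$ are the arcs around a vertex and the signs $\epsilon_i$ record their directions. In the second, $x$ is any arc of the edge $e$. If every label is $n$, we write $Q_n(\Gamma)$.

\begin{definition}\label{reduction}
\rm A labeling $N$ is {\it spherical} if $\Gamma_N$, with its labels, is the singular locus of an orbifold structure on the ambient manifold which is isomorphic to $\mathbb S^3/G$ for a finite group $G<SO(4)$. Here we ignore vertices of valence two in $\Gamma_N$ at which the two labels agree.

A {\it bad sphere} for $N$ is an embedded 2-sphere, missing the vertices and transverse to the edges, that meets $\Gamma_N$ either in exactly one point or in exactly two points with different labels. The corresponding {\it reduction} of $N$ replaces the label of the edge that is met by $1$ in the first case, and replaces both labels by their greatest common divisor in the second. A labeling with no bad sphere is {\it good}.
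\end{definition}

A reduction lowers the sum of the labels, so repeated reduction always leads to a good labeling. Our main result is the following.

\begin{theorem}\label{main}
Let $N$ be any labeling of any spatial graph $\Gamma$ in $\mathbb S^3$. All maximal sequences of reductions of $N$ end at the same labeling $N^*=(n_e^*)$, and
$$Q_N(\Gamma)\text{ is finite if and only if }N^*\text{ is spherical}.$$
If $N^*$ is spherical with orbifold $\mathbb S^3/G$ and $\Gamma$ has no circles, then $|Q_N(\Gamma)|=|G|\sum_e 1/n_e^*$.
\end{theorem}

The supports of spherical labelings are listed in \cite{DU}. So the graphs with finite $N$-quandles are exactly those obtained from Dunbar's list (including the empty graph) by subdividing edges, adding edges labeled $1$, and undoing reductions.

For links, the proof in \cite{HS} gives the exponential estimate $|\pi_1(\widetilde{M_n}(L))|\le n^{|Q_n(L)|-1}$, which comes from Joyce's thesis \cite{J2}. We replace it with an optimal one. Here $Z(\pi)$ is the center of $\pi$, and $D_q$ is the dihedral group of order $2q\ge4$.

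\begin{theorem}\label{orders}
Let $L$ be an oriented link in $\mathbb S^3$, let $n\ge2$, and suppose that $\pi=\pi_1(\widetilde{M_n}(L))$ is finite. Then
$$|Q_n(L)|\le|\pi|\le 2n\,|Q_n(L)|.$$
Unless $L$ is a Hopf link, $|\pi|\le10\,|Q_n(L)|$, and the constant $10$ is best possible. If $n=2$, then $\pi/Z(\pi)$ is one of the groups below and $|Q_2(L)|$ is as shown.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\pi/Z(\pi)&1&D_q&A_4&S_4&A_5\\ \hline
|Q_2(L)|/|\pi|&1&(q+1)/(2q)&1/2&3/8&1/4\\
|Q_2(L)|/\det L&1&(q+1)/2&4&9&30
\end{array}$$
\end{theorem}

In Section 2 we use the orbifold theorem to identify $n_e^*$ as the order of a meridian. In Section 3 we prove Theorem~\ref{main} and its extension to other 3-manifolds. Section 4 settles the conjecture of Backer Peral and Mellor. Section 5 proves Theorem~\ref{orders} and compares it with earlier computations.

\section{Relating {\boldmath $Q_N(\Gamma)$} to a Good Orbifold}

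Choose a meridian $\mu_e$ of each edge and put
$$G_N=\pi_1(\mathbb S^3-\Gamma)/\langle\!\langle\mu_e^{n_e}\rangle\!\rangle .$$
Let $P_e<G_N$ be generated by $\mu_e$ and the corresponding longitude $\lambda_e$ if $e$ is a circle, and by $\mu_e$ alone otherwise. Since $P_e$ centralizes $\mu_e$, we obtain a quandle
\begin{equation}\label{cosets}
\bigsqcup_e P_e\backslash G_N,\qquad P_eg\rhd^{\pm1}P_fh=P_e\,gh^{-1}\mu_f^{\pm1}h .
\end{equation}
The next lemma is due to Hoste and Shanahan \cite{HS} for $n$-quandles of links and to Mellor \cite{Me} for $N$-quandles. We include a short proof that allows circles and vertices to occur together.

\begin{lemma}\label{coset lemma}
The quandle \eqref{cosets} is isomorphic to $Q_N(\Gamma)$.
\end{lemma}

\noindent{\bf Proof.} Write $\overline x$ for the Wirtinger generator of an arc $x$. The point symmetries satisfy the defining relations of $G_N$, so $y\cdot\overline x=y\rhd x$ defines a right action of $G_N$ on $Q_N(\Gamma)$. Choose an initial arc $x_e$ of each edge and take $\mu_e=\overline{x_e}$. Traveling along $e$ from $x_e$ to an arc $x$, and recording with signs the arcs that we pass under, gives $g_x\in G_N$ with $x=x_e\cdot g_x$ and $\overline x=g_x^{-1}\mu_eg_x$. A full trip around a circle gives a longitude. Hence $P_e$ fixes $x_e$, and $\Psi(P_eg)=x_e\cdot g$ is a well-defined equivariant map onto $Q_N(\Gamma)$.

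In \eqref{cosets}, the point symmetry at $P_eg_x$ is right multiplication by $\overline x$. Therefore the elements $P_eg_x$ satisfy the defining relations of $Q_N(\Gamma)$; at the last crossing of a circle this uses $\lambda_e\in P_e$. The resulting homomorphism $\Phi$ is equivariant and sends $x_e$ to $P_e$. Thus $\Phi\Psi$ is the identity, and since $\Psi$ is onto, $\Phi$ is an isomorphism.\hfill$\square$

\medskip
For the rest of this section and the next, $\Gamma$ may lie in any closed connected oriented 3-manifold $M$. We define $G_N$ using $\pi_1(M-\Gamma)$ and take \eqref{cosets} as the definition of $Q_N(\Gamma)$, in keeping with the description by paths in \cite{FR} and \cite{HS}. Definition~\ref{reduction} applies without change.

Remove from $M$ a small open ball about each vertex, and give what remains of each edge $e$ cone order $n_e$. Whatever the valences and labels, the result is a compact orientable 3-orbifold $\mathcal O_N$, possibly with boundary. By van Kampen's theorem, $\pi_1^{orb}(\mathcal O_N)=G_N$. We will use three known results.
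\begin{itemize}
\item[\bf G1.] A compact connected orientable 3-orbifold containing no bad 2-suborbifold is the quotient of a compact 3-manifold by a finite group action (Boileau, Leeb and Porti \cite[Corollary 1.3]{BLP}).
\item[\bf G2.] A closed simply connected 3-manifold is $\mathbb S^3$ (Perelman; see \cite{MT}). It follows, using the prime decomposition, that a closed orientable 3-manifold with fundamental group $\mathbb Z$ is $\mathbb S^1\times\mathbb S^2$.
\item[\bf G3.] A smooth action of a finite group on $\mathbb S^3$ is conjugate to an orthogonal action, and one on $\mathbb S^1\times\mathbb S^2$ preserves a metric locally isometric to $\mathbb S^2\times\mathbb R$ (Dinkelbach and Leeb \cite{DL}).
\end{itemize}

The orbifold $\mathcal O_N$ need not satisfy the hypothesis of G1. Lehman and Rieck \cite{LR} describe such bad orbifolds by cutting and pasting. Here we must keep both the graph and the group, so we change only the labels.

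\begin{theorem}\label{key}
Every maximal sequence of reductions of $N$ ends at the labeling $N^*$ in which $n_e^*$ is the order of $\mu_e$ in $G_N$. Moreover, $G_{N^*}=G_N$ and $Q_{N^*}(\Gamma)=Q_N(\Gamma)$.
\end{theorem}

\noindent{\bf Proof.} The theorem follows from two claims.

{\bf Claim 1:} A reduction does not change the kernel of $\pi_1(M-\Gamma)\to G_N$.

{\bf Proof:} Let $S$ be a bad sphere. The planar surface $S-\Gamma$ shows that a product of conjugates of meridians or their inverses, one for each point of $S\cap\Gamma$, is trivial. In $G_N$ the factors coming from edges labeled $1$ disappear. If one factor remains, from the edge $e$, then $\mu_e=1$ in $G_N$. If two remain, from $e$ and $f$, then $\mu_e$ is conjugate to $\mu_f^{\pm1}$, so the order of each divides $\gcd(n_e,n_f)$. Thus the relations given by the new labels already hold in $G_N$. They imply the old relations because the new labels divide the old ones.

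{\bf Claim 2:} If $N$ is good, then $\mathcal O_N$ is finitely covered by a manifold and $\mu_e$ has order exactly $n_e$ in $G_N$.

{\bf Proof:} Suppose that $\mathcal O_N$ contains a bad 2-suborbifold. Passing to the boundary of a regular neighborhood if it is one-sided, we may assume it is orientable. It is then a sphere with one cone point, or with two cone points of different orders. After a small isotopy making it transverse to the edges labeled $1$, it is a bad sphere for $N$, a contradiction. So G1 applies, and the universal cover of $\mathcal O_N$ is a manifold. The local groups of $\mathcal O_N$ therefore inject into $G_N$ as point stabilizers. Along $e$ the local group is cyclic of order $n_e$ and is generated by the meridian.

By Claim 1, the last labeling of a maximal sequence has the same group and the same quandle \eqref{cosets} as $N$. It is good, so by Claim 2 its labels are the orders of the meridians.\hfill$\square$

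\section{Graphs With Finite {\boldmath $N$}-Quandles}

We now prove the classification. Outside $\mathbb S^3$ there is exactly one further way for the quandle to be finite.

\begin{theorem}\label{general}
Let $N$ be a labeling of a spatial graph $\Gamma$ in a closed connected oriented 3-manifold $M$. Then $Q_N(\Gamma)$ is finite if and only if
\begin{itemize}
\item[\rm(i)] $N^*$ is spherical, or
\item[\rm(ii)] $\Gamma$ is a link, each component has infinite order in $\pi_1(M)$, and $\mathcal O_{N^*}$ is modeled on $\mathbb S^2\times\mathbb R$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof.} By Theorem~\ref{key} we may assume that $N=N^*$, so that $N$ is good. In case (i), $G_N$ is the fundamental group of a spherical orbifold, and so it is finite. In case (ii), $G_N$ is virtually infinite cyclic and each $\lambda_e$ has infinite order. In both cases every $P_e$ has finite index, and $Q_N(\Gamma)$ is finite. The converse is contained in the next two claims.

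{\bf Claim 1:} If $G_N$ is finite, then (i) holds.

{\bf Proof:} The universal cover $Y$ of $\mathcal O_N$ is a compact simply connected 3-manifold, so its boundary components are spheres. The stabilizer in $G_N$ of such a sphere acts on it, up to smooth conjugacy, by rotations. We may therefore cap off $\partial Y$ with balls and extend the action smoothly by coning. By G2 the capped manifold is $\mathbb S^3$, and by G3 we may take $G_N<SO(4)$.

The quotient $\mathbb S^3/G_N$ is obtained from $\mathcal O_N$ by coning off each boundary component. Each ball that we removed from $M$ met $\Gamma$ in a cone, so this restores the underlying space $M$ and gives the singular locus $\Gamma_N$ with labels $N$. Hence $N$ is spherical.

{\bf Claim 2:} If $Q_N(\Gamma)$ is finite and $G_N$ is infinite, then (ii) holds.

{\bf Proof:} Each $P_e$ has finite index and so is infinite. Since $\mu_e$ has finite order, every edge is a circle, and $\langle\lambda_e\rangle$ is an infinite cyclic subgroup of finite index.

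Because $P_e$ centralizes $\mu_e$, the meridians have only finitely many conjugates. A finite set of torsion elements that is closed under conjugation generates a finite group. This is Dietzmann's lemma \cite[14.5.7]{Ro}, and it also follows from Joyce's argument in \cite[Section 3]{HS}. So the kernel of $G_N\to\pi_1(M)$ is finite, and each $\lambda_e$ has infinite order in $\pi_1(M)$.

Finally, $\mathcal O_N$ is closed and is finitely covered by a manifold. Intersect the corresponding subgroup with $\langle\lambda_e\rangle$ and pass to the normal core. This gives a finite regular cover of $\mathcal O_N$ by a closed orientable manifold with fundamental group $\mathbb Z$. By G2 and G3, $\mathcal O_N$ is modeled on $\mathbb S^2\times\mathbb R$.\hfill$\square$

\medskip
Case (ii) does occur. The link $\mathbb S^1\times\{p,q\}$ in $\mathbb S^1\times\mathbb S^2$, with both labels $n$, has $G_N=\mathbb Z\times\mathbb Z_n$ and a quandle with two elements. So the equivalence between finiteness of the quandle and finiteness of the group does not extend to all 3-manifolds, and (ii) describes every exception.

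\medskip
\noindent{\bf Proof of Theorem~\ref{main}.} The labeling $N^*$ is well-defined by Theorem~\ref{key}. Case (ii) of Theorem~\ref{general} is impossible in $\mathbb S^3$, which gives the criterion. If $\Gamma$ has no circles, then $|P_e|=n_e^*$ for every edge, and the formula follows from Lemma~\ref{coset lemma}.\hfill$\square$

\section{The Conjecture of Backer Peral and Mellor}

Say that $N$ {\it divides} $N'$ if $n_e$ divides $n'_e$ for every edge. The Main Conjecture of \cite{BM} states that, for $\Gamma\subset\mathbb S^3$, the quandle $Q_N(\Gamma)$ is finite if and only if the following holds.
\begin{itemize}
\item[$(*)$] $N$ divides a labeling $N'$ such that $(\Gamma,N')$ is, up to vertices of valence two, a labeled subgraph of the singular locus of a spherical orbifold with underlying space $\mathbb S^3$.
\end{itemize}
Condition $(*)$ is sufficient, since it makes $G_N$ a quotient of a finite group. We first show that it is necessary, in a stronger form, for two large classes of graphs. An {\it edge cut} is a nonempty set consisting of all edges that join some set of vertices to its complement.

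\begin{corollary}\label{true}
Let $\Gamma\subset\mathbb S^3$ have all labels greater than $1$. Suppose that either
\begin{itemize}
\item[\rm(a)] every edge cut has at least three edges or consists of two edges with the same label, or
\item[\rm(b)] all labels are equal and $\Gamma$ has no vertex of valence one.
\end{itemize}
Then $Q_N(\Gamma)$ is finite if and only if $N$ itself is spherical. In particular, this is so for every embedding of a 3-edge-connected graph.
\end{corollary}

\noindent{\bf Proof.} A spherical labeling has a finite quandle. For the converse it suffices, by Theorem~\ref{main}, to show that $N$ is good when $Q_N(\Gamma)$ is finite. A bad sphere separates $\mathbb S^3$, so the edges it meets form an edge cut. This rules out bad spheres in case (a).

In case (b), let $n$ be the common label. A bad sphere must meet $\Gamma$ in a single point. Since no vertex has valence one, $\Gamma$ contains a cycle on each side of the sphere. These two cycles form a split link $L$, and the surjections $\pi_1(\mathbb S^3-\Gamma)\to\pi_1(\mathbb S^3-L)\to\mathbb Z_n*\mathbb Z_n$ kill the $n$-th power of every meridian. So $G_N=G_{N^*}$ is infinite, $N^*$ is not spherical, and $Q_N(\Gamma)$ is infinite.\hfill$\square$

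\medskip
Under either hypothesis, a vertex of valence at least four, or a trivalent vertex whose labels satisfy $1/p+1/q+1/r\le1$, forces the quandle to be infinite. In particular, for $n\ge3$, a graph without vertices of valence one can have a finite $n$-quandle only if it is a subdivided link.

In general $(*)$ is not necessary. There are degenerate counterexamples: if we cut each edge of any spatial graph into two edges labeled $2$ and $3$, then every label reduces to $1$. We will give an example that is trivalent and locally indistinguishable from a spherical singular locus. To avoid searching Dunbar's tables, we use the following lemma. Its proof is a linear version of a volume argument of Danzer and Gr\"unbaum, which Perelman adapted to Alexandrov spaces (see \cite{Le}).

\begin{lemma}\label{six}
If $G<SO(4)$ is finite, then the singular locus of $\mathbb S^3/G$ has at most six trivalent vertices.
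\end{lemma}

\noindent{\bf Proof.} Suppose there are $k>0$ such vertices. Their preimage $W$ is the finite set of points with noncyclic stabilizer. It consists of $k$ orbits, and $W=-W$. For $w\in W$, the stabilizer $G_w$ is a noncyclic group of rotations of $w^\perp$, so it fixes no nonzero vector there. Hence the average of $gv$ over $g\in G_w$ is $\langle v,w\rangle w$ for every $v\in\mathbb R^4$.

For $v\in W$, let $U_v$ be the set of points of $\mathbb S^3-W$ that are closer to $v$ than to any other point of the orbit $Gv$. Let $V_v$ be the set of points of $\mathbb S^3$ that are closer to $v$ than to any other point of $W$. Take $x\in U_v$ and $w\in W-\{v\}$. Averaging $\langle x,v\rangle\ge\langle x,gv\rangle$ over $G_w$ gives $\langle x,v\rangle\ge\langle x,w\rangle\langle v,w\rangle$. Therefore
$$\langle x+v,v\rangle-\langle x+v,w\rangle\ge(1-\langle x,w\rangle)(1-\langle v,w\rangle)>0 .$$
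So the midpoint of the geodesic from $v$ to $x$ lies in $V_v$.

The map taking $x$ to this midpoint is injective. At distance $r$ from $v$ its Jacobian is
$$\frac{\sin^2(r/2)}{2\sin^2r}=\frac1{8\cos^2(r/2)}>\frac18 ,$$
and so ${\rm vol}(V_v)>{\rm vol}(U_v)/8$. The sets $V_v$ are disjoint, while the sets $U_v$ belonging to any one orbit cover $\mathbb S^3$ up to measure zero. Summing over $W$ gives $1>k/8$. A trivalent graph has an even number of vertices, so $k\le6$.\hfill$\square$

\begin{theorem}\label{false}
The conjecture of Backer Peral and Mellor is false. There is a counterexample which is a simple, planar, trivalent, 2-edge-connected graph, with all labels greater than $1$ and with $1/p+1/q+1/r>1$ for the labels $p,q,r$ at every vertex.
\end{theorem}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.1, lab/.style={midway,fill=white,inner sep=1.5pt,font=\small}]
\node (a) at (0,1.5) {$a$}; \node (b) at (0,-1.5) {$b$};
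\node (c) at (-1.5,0) {$c$}; \node (d) at (1.5,0) {$d$};
\node (A) at (5,1.5) {$a'$}; \node (B) at (5,-1.5) {$b'$};
\node (C) at (3.5,0) {$c'$}; \node (D) at (6.5,0) {$d'$};
\foreach \s/\t/\n in {a/A/2,b/B/3,a/c/3,a/d/3,b/c/2,b/d/2,c/d/5,A/C/2,A/D/3,B/C/3,B/D/2,C/D/2}
  \draw (\s) -- (\t) node[lab] {\n};
\end{tikzpicture}
\caption{A graph whose $N$-quandle has 532 elements.}
\label{example}
\end{figure}

\noindent{\bf Proof.} Let $\Gamma$ be the planar graph in Figure~\ref{example}, with the labels
$$\begin{array}{cc|ccccc|ccccc}
aa'&bb'&ac&ad&bc&bd&cd&a'c'&a'd'&b'c'&b'd'&c'd'\\ \hline
2&3&3&3&2&2&5&2&3&3&2&2
\end{array}$$
The labels at each vertex are $(2,2,3)$, $(2,3,3)$ or $(2,3,5)$. The sphere between the two diamonds is bad and reduces the labels of $aa'$ and $bb'$ to $1$. Small spheres about $a'$ and $b'$ are now bad, and they reduce the labels of the four sides of the right diamond to $1$. A small sphere about $c'$ then does the same for $c'd'$.

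The remaining support is a planar theta curve labeled $(2,3,5)$. This is the singular locus of $\mathbb S^3/A_5$, where $A_5<SO(3)<SO(4)$. Its labels are the orders of its meridians, so we have reached $N^*$. By Theorem~\ref{main},
$$|Q_N(\Gamma)|=60\left(7+\tfrac23+\tfrac22+\tfrac15\right)=532.$$
But $\Gamma$ has eight trivalent vertices. By Lemma~\ref{six} it is not homeomorphic to a subgraph of any spherical singular locus, whatever the labels. So $(*)$ fails.\hfill$\square$

\medskip
This graph is the singular locus of a closed orbifold which has finite fundamental group but is not spherical. Thus the orbifold in \cite[Theorem 5.2]{Me} must be understood to be good. A simply connected bad 3-orbifold appears in work of Lange and Radeschi \cite{LaR}.

\section{The Orders of Finite {\boldmath $n$}-Quandles of Links}

The orders of finite $n$-quandles have so far been found one family at a time: for torus and two-bridge links in \cite{CHMS}, for $(2,2,r)$-Montesinos links in \cite{HS2}, and for two-bridge links with an axis in \cite{Me2}. These include all cases with $n\ge3$, and leave the Montesinos links of types $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$. For the first and last types, the order can be extracted from the computation of longitudes by Tanaka and Taniguchi \cite{TT}. The following argument treats all links at once and uses no list.

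\medskip
\noindent{\bf Proof of Theorem~\ref{orders}.} Let $G=G_N$, where every label is $n$. Then $\pi$ is the kernel of the map $\epsilon:G\to\mathbb Z_n$ that sends each meridian to $1$. By Corollary~\ref{true} we may regard $G$ as a subgroup of $SO(4)$, with $L$ the singular locus of $\mathbb S^3/G$. Let $R$ be the set of all conjugates of the meridians. It generates $G$.

{\bf Claim 1:} $R$ is the set of elements of $\epsilon^{-1}(1)$ that have a fixed point, $|R|=|Q_n(L)|$, and $\pi$ acts freely.

{\bf Proof:} The points with nontrivial stabilizer form the preimage of $L$, which is a disjoint union of great circles. A circle lying over the component $e$ has setwise stabilizer conjugate to $P_e$, the image of the orbifold group of a tubular neighborhood of $e$. By Lemma~\ref{coset lemma} there are $|Q_n(L)|$ circles. The stabilizer of any point on one of them is the cyclic group of order $n$ that fixes this circle pointwise. It is generated by an element of $R$, so $\epsilon$ maps it bijectively to $\mathbb Z_n$. Since a nontrivial element of $SO(4)$ fixes at most one great circle pointwise, the claim follows.

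In particular, $|Q_n(L)|\le|\epsilon^{-1}(1)|=|\pi|$.

Now identify $\mathbb S^3$ with the unit quaternions. Each $g\in SO(4)$ has the form $x\mapsto axb^{-1}$. The images of $a$ and $b$ in $SO(3)$ define homomorphisms $\rho_1$ and $\rho_2$, whose common kernel is $\{\pm I\}$. The element $g$ has a fixed point exactly when $a$ and $b$ are conjugate. In that case $g$ is conjugate to $x\mapsto axa^{-1}$, so $g$, $\rho_1(g)$ and $\rho_2(g)$ have the same order.

It is classical that a finite subgroup of $SO(4)$ acting freely has cyclic image under $\rho_1$ or $\rho_2$; see \cite[Section 4]{Sc}. By symmetry we assume that $\rho_1(\pi)$ is cyclic. Put $A=\rho_1(G)$, $B=\rho_2(G)$ and $B_0=\rho_2(\pi)$. Each is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. Both $A$ and $B$ are generated by elements of order $n$.

{\bf Claim 2:} The upper bounds hold when $n\ge3$.

{\bf Proof:} A dihedral group is not generated by elements of order $n\ge3$. Also $A$ has a cyclic normal subgroup with cyclic quotient, which excludes $A_4$, $S_4$ and $A_5$. So $A$ is cyclic of order $n$, and $|\pi|=|G|/n\le2|B|$.

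If $B$ is cyclic, then $G$ lies in a maximal torus and so acts diagonally on $\mathbb C^2$. It is then generated by rotations of order $n$ about one or both coordinate circles. In the first case $L$ is the unknot and $|Q_n(L)|=|\pi|=1$. In the second $L$ is a Hopf link, $|Q_n(L)|=2$ and $|\pi|=n$.

Otherwise $B$ is $A_4$, $S_4$ or $A_5$, and $n\le5$. In these groups an element of order at least three generates its own centralizer. So $\rho_2(R)$ contains a conjugacy class with $|B|/n$ elements, and $|\pi|\le2|B|\le2n|R|\le10|R|$.

From now on $n=2$. Then $R$ consists of involutions, and $\pi$ consists of the products of an even number of them. We call an involution in $SO(3)$ a {\it half-turn}.

{\bf Claim 3:} If $\rho_i(\pi)$ is cyclic, then every element of $\rho_i(G-\pi)$ is a half-turn.

{\bf Proof:} Fix $t\in\rho_i(R)$. The group $\rho_i(\pi)$ is generated by the products $tt'$ with $t'\in\rho_i(R)$, and conjugation by $t$ inverts each of these. Since the group is abelian, $t$ inverts all of it. So every element of the coset $\rho_i(\pi)t$ has square $1$. If this coset contained $1$, then $\rho_i(G)=\rho_i(\pi)$ would be cyclic and would contain only one half-turn. Then every $tt'$ would be trivial, contradicting $t\in\rho_i(\pi)$.

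{\bf Claim 4:} $|Q_2(L)|/|\pi|$ is the proportion of half-turns in the coset $T=\rho_2(G-\pi)$ of $B_0$.

{\bf Proof:} Let $g\in G-\pi$. By Claim 3, $\rho_1(g)$ is a half-turn. If $\rho_2(g)$ is also a half-turn, then $a$ and $b$ are pure unit quaternions. They are therefore conjugate, so $g$ has a fixed point and lies in $R$. Conversely, $\rho_2(R)$ consists of half-turns. The claim follows because the fibers of $\rho_2:G-\pi\to T$ all have the same size.

We now count, using that $B$ is generated by the half-turns $\rho_2(R)\subset T$ and that $[B:B_0]\le2$.
\begin{itemize}
\item If $B_0$ is cyclic, the proportion is $1$ by Claim 3.
\item If $B_0=D_q$, then $B$ is dihedral. Let $C<B$ be a cyclic subgroup of index two, so that every element outside $C$ is a half-turn. Since $B_0\not\subset C$, exactly $q$ elements of $T$ lie outside $C$. Some element of $\rho_2(R)$ lies in $C$, since otherwise all even products would lie in $C$. As $C$ has at most one half-turn, the proportion is $(q+1)/(2q)$.
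\item If $B_0=A_4$, which is not generated by half-turns, then $B=S_4$. The proportion is $6/12$.
\item If $B_0$ is $S_4$ or $A_5$, then $T=B=B_0$. The proportion is $9/24$ or $15/60$.
\end{itemize}
Each proportion is at least $1/4$, which gives the upper bounds for $n=2$.

It remains to identify $\pi/Z(\pi)$ and $\det L=|\pi|/|[\pi,\pi]|$. If $B_0$ is cyclic, then $\pi$ lies in a torus and is abelian. Suppose it is not. After a conjugation, every element of $\pi$ has the form $x\mapsto e^{i\theta}xb^{-1}$, where $b$ ranges over the preimage $\widetilde B_0$ of $B_0$ in the unit quaternions. These maps are linear for the complex structure given by left multiplication. The group $\widetilde B_0$ is nonabelian, so it acts irreducibly on $\mathbb C^2$, and hence so does $\pi$. By Schur's lemma $Z(\pi)$ consists of the scalars in $\pi$, which gives $\pi/Z(\pi)\cong B_0$. Scalars cancel in commutators, so $[\pi,\pi]\cong[\widetilde B_0,\widetilde B_0]$. This group has order $q$, $8$, $24$ or $120$ when $B_0$ is $D_q$, $A_4$, $S_4$ or $A_5$, respectively. The table follows.

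Finally, the trefoil with $n=5$ has $|Q_5(L)|=12$ and $|\pi|=120$ by \cite[Section 4]{HS}. So the constant $10$ cannot be lowered.\hfill$\square$

\medskip
The lower bound is attained by every two-bridge link with $n=2$. The factor $2n$ is attained for $n=2,3,5$ by the torus knots $T_{3,5}$, $T_{2,5}$, $T_{2,3}$. Their quandles have orders $30$, $20$, $12$ by \cite{CHMS}, and in each case the branched cover is the Poincar\'e sphere.

The double branched cover of a Montesinos link of type $(2,3,r)$ is Seifert fibered over $\mathbb S^2(2,3,r)$. For $r=3,4,5$ the group $\pi/Z(\pi)$ is therefore $A_4$, $S_4$, $A_5$. So the last three families in the list of Hoste and Shanahan have involutory quandles of orders $4\det L$, $9\det L$ and $30\det L$, and the order of every finite $n$-quandle of a link in $\mathbb S^3$ is now known.

\end{document}
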